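\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Multidimensional polynomial progressions modulo $N$]{Multidimensional polynomial progressions modulo $N$ beyond the logarithmic barrier}
\author{Claude}
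\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<d_1<\dots<d_t$ be integers and let $\bv_1,\dots,\bv_t\in\ZZ^D$ be nonzero. We show that, for every modulus $N$, a subset of $(\ZZ/N\ZZ)^D$ with no nontrivial progression
$$\x,\ \x+\bv_1y^{d_1},\ \dots,\ \x+\bv_ty^{d_t}$$
has density $O(\exp(-c(\log\log N)^{1+1/(2t+3)}))$. This is smaller than every power of $1/\log N$. For squarefree $N$, the monomials may be replaced by any polynomials of distinct degrees with a common root. The proof is an increment argument for the number of large grids in the set, run along a randomly shrinking set of primes.
\end{abstract}

\maketitle

\section{Introduction}

Fix nonzero vectors $\bv_1,\dots,\bv_t\in\ZZ^D$ and polynomials $P_1,\dots,P_t\in\ZZ[y]$ of degrees $0<d_1<\dots<d_t$. We study progressions
\begin{equation}\label{pattern}
\x,\ \x+\bv_1P_1(y),\ \dots,\ \x+\bv_tP_t(y)
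\end{equation}
in $\ZZ_N^D$, where $\ZZ_N=\ZZ/N\ZZ$. We call such a progression \emph{nontrivial} if its points are distinct. Put
$$\gamma=\frac1{2t+3},$$
and let $\rad N$ be the product of the primes dividing $N$. Our main result is the following.

\begin{theorem}\label{main}
There are $c,C>0$ with the following property. Suppose that $\rad N\geq3$ and that $P_1,\dots,P_t$ have a common root modulo $N$. If $A\subseteq\ZZ_N^D$ contains no nontrivial progression \eqref{pattern}, then
$$|A|\leq C\exp\big(-c(\log\log\rad N)^{1+\gamma}\big)N^D.$$
If $P_i(y)=y^{d_i}$ for all $i$, then the bound holds for every $N\geq3$ with $N$ in place of $\rad N$.
\end{theorem}

For example, let $B>0$ be arbitrary and let $N$ be any sufficiently large integer. Then every subset of $\ZZ_N^3$ of density $(\log N)^{-B}$ contains four distinct points
$$(x_1,x_2,x_3),\ (x_1+y,x_2,x_3),\ (x_1,x_2+y^2,x_3),\ (x_1,x_2,x_3+y^3).$$

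We deduce Theorem \ref{main} from two statements. The first treats moduli with many prime factors and is the substance of the paper. The second treats prime powers and uses standard arguments.

\begin{theorem}\label{many}
Suppose that $N$ has $w$ distinct prime factors, where $w$ is sufficiently large, and that $P_1,\dots,P_t$ have a common root modulo $N$. Then every subset of $\ZZ_N^D$ of density at least $\exp(-(\log w)^{1+\gamma})$ contains a nontrivial progression \eqref{pattern}.
\end{theorem}

\begin{proposition}\label{one}
Let $q$ be a power of a prime $p$. If $A\subseteq\ZZ_q^D$ has density $\delta$ and contains no nontrivial progression \eqref{pattern}, then $\delta\ll p^{-c}$. If $P_i(y)=y^{d_i}$ for all $i$, then also $\delta\ll\exp(-c\sqrt{\log q})$.
\end{proposition}

These results are quantitative cases of the theorem of Bergelson and Leibman \cite{BL}. For prime $N$, Kuca \cite{K1} proved a power saving, extending work of Peluse \cite{Pel} and of Han, Lacey and Yang \cite{HLY}. More general patterns over prime fields are treated in \cite{K2,HS}, and rings whose characteristic has no small prime factors in \cite{BB}. However, a modulus $N$ need not have a prime factor much larger than $\log N$. For such $N$, a power saving at one prime gives only the density bound $(\log N)^{-c}$, with $c$ very small.

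The bounds in the integers have the same logarithmic shape. They are due to Peluse, Prendiville and Shao \cite{PPS} for $(y,y^2)$ in the plane, to Shao and Wang \cite{SW} for distinct degrees in one dimension, and to Guo, Miao and Zhan \cite{GMZ} for monomials in any dimension. I know of no better bound in the literature that holds for all moduli and arbitrary $t$ and $D$. For $t=1$ much more is known \cite{GS,OAI}.

The point of Theorem \ref{many} is that the savings from different primes accumulate. Its only deep input is the multilinear Weyl inequality of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. Our grid counts are versions of the box norms of Gowers \cite{Gow} and the grid norms of Kelley, Lovett and Meka \cite{KLM}. Our notion of flatness is a relative of the spreadness conditions in \cite{ALWZ,GS}. As I understand it, \cite{OAI} also iterates on a multilinear count in place of the density. The main new step is the weighting and thinning argument of Section \ref{sec:increment}.

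We do not obtain a power of $N$, and we do not obtain the analogous bound in $\{1,\dots,N\}^D$. The proof fixes residues modulo almost all of the relevant primes. In the integers, the product of those primes would exceed the length of the interval.

\subsection*{Notation}
All constants may depend on $t$, the $\bv_i$ and the $P_i$. We write $[s]=\{1,\dots,s\}$, and $\be_1,\dots,\be_t$ are the standard basis vectors. Averages, measures and $L^r$ norms on finite sets refer to the uniform probability measure. A \emph{density function} is a nonnegative function of mean $1$, and $\KL$ denotes relative entropy. A \emph{$\theta$-random subset} of a set contains each element independently with probability $\theta$.

\section{Grid counts along an ideal}\label{sec:grids}

Let $\cP$ be a finite set of primes. For $p\in\cP$, let $\Omega_p$ be the ring of integers modulo some power of $p$. For $R\subseteq\cP$ put $\Omega_R=\prod_{p\in R}\Omega_p$, and put $\Omega=\Omega_\cP$. We identify $\Omega_R$ with the ideal of elements of $\Omega$ whose components outside $R$ vanish. For $y\in\Omega_R$, the value $P_i(y)$ is always computed in the ring $\Omega_R$. An \emph{$R$-line in direction $i$} is a set $\x+\Omega_R\be_i\subseteq\Omega^t$. We identify it with the coset $x_i+\Omega_R$.

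Fix an integer $s\geq2$ and a real number $\eps>0$, and put $\sigma=s^t$. If $g$ is a function on a coset of $\Omega_R$ and $S\subseteq R$, then $g^S$ denotes the result of averaging $g$ over the components in $R\setminus S$. A density function $g$ is \emph{flat} if
$$\|g^S\|_s\leq e^{\eps|S|}\qquad\text{for all }S\subseteq R.$$

A \emph{random $R$-grid} is sampled as follows. Independently for each $i\in[t]$, choose a uniform coset $C_i$ of $\Omega_R$ in $\Omega$, and then independent uniform elements $x_{i,1},\dots,x_{i,s}\in C_i$. The points of the grid are $\x_\alpha=(x_{1,\alpha_1},\dots,x_{t,\alpha_t})$ for $\alpha\in[s]^t$. Each of them is uniform on $\Omega^t$. For $f:\Omega^t\to[0,\infty)$, define
$$Z_R(f)=\EE\prod_{\alpha\in[s]^t}f(\x_\alpha).$$

Fix a direction $i$, and let $\Gamma$ list the coordinates $x_{l,a}$ with $l\neq i$. Let $h_\Gamma(u)$ be the product of $f$ over the $s^{t-1}$ points whose $i$th coordinate is $u$ and whose other coordinates come from $\Gamma$. Then
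\begin{equation}\label{direction}
Z_R(f)=\EE_{\Gamma,C_i}\Big(\EE_{u\in C_i}h_\Gamma(u)\Big)^s.
\end{equation}
The definition and this identity make equal sense when each direction has its own set $R$.

\begin{lemma}\label{monotone}
Replacing the set used in one direction by a subset does not decrease the grid count. Moreover, $Z_{R'}(f)\geq Z_R(f)\geq(\EE f)^\sigma$ whenever $R'\subseteq R$.
\end{lemma}

\begin{proof}
Replacing $R$ by $R'$ in direction $i$ turns the $s$th power in \eqref{direction} into $\|(h_\Gamma|_{C_i})^{R\setminus R'}\|_s^s$, which is at least as large by Jensen's inequality. For the last bound, use Jensen's inequality to move the $s$th power outside the expectation in \eqref{direction}, and repeat in each direction.
\end{proof}

We also need to know that a random set loses most of its bias when it is thinned.

\begin{lemma}\label{thin}
Let $\mu$ be the law of a $\theta$-random subset of $\cP$, and let $\nu$ be any law on subsets of $\cP$. Let $W$ be a $\lambda$-random subset, independent of $R$. For every positive function $b$,
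$$\EE_{R\sim\nu,\,W}\log b(R\cap W)\leq\lambda\KL(\nu\|\mu)+\log\EE_{R\sim\mu,\,W}b(R\cap W).$$
\end{lemma}

\begin{proof}
For fixed $W$, let $\nu_W$ and $\mu_W$ be the laws of $R\cap W$. The variational inequality for relative entropy gives $\EE_{\nu_W}\log b\leq\KL(\nu_W\|\mu_W)+\log\EE_{\mu_W}b$. Since $\mu$ is a product measure, Shearer's inequality \cite{CGFS} gives $\EE_W\KL(\nu_W\|\mu_W)\leq\lambda\KL(\nu\|\mu)$. Now average over $W$ and use the concavity of the logarithm.
\end{proof}

\section{An outline of the proof}\label{sec:outline}

We first reduce to coordinate directions. Put $\bv_0P_0=0$. For $0\leq i<j\leq t$, choose a coordinate $\Delta_{ij}\in\ZZ[y]$ of $\bv_jP_j-\bv_iP_i$ that is not the zero polynomial. An element $y$ of a ring is \emph{degenerate} if $\Delta_{ij}(y)=0$ for some $i<j$. A subset of $\ZZ_N^t$ is \emph{free} if it contains no progression
$$\x,\ \x+P_1(y)\be_1,\ \dots,\ \x+P_t(y)\be_t$$
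with $y$ nondegenerate.

Suppose that $A\subseteq\ZZ_N^D$ contains no nontrivial progression \eqref{pattern}. Then each set $\{\x\in\ZZ_N^t:\mathbf a+\sum_ix_i\bv_i\in A\}$ is free, and for some $\mathbf a$ it is at least as dense as $A$. Suppose also that $N=qq'$ with $(q,q')=1$, and that the $P_i$ have a common root modulo $q'$. Fixing the residue of $\x$ modulo $q'$ then gives free subsets of $\ZZ_q^t$, since we may take $y$ congruent to the common root modulo $q'$. One of these subsets is again at least as dense.

We now fix the parameters for Theorem \ref{many}. Let $c_0$ be the constant of Lemma \ref{smoothing} below, put $\kappa=c_0/t$, and set
\begin{gather*}
z=w/2,\qquad m=\lceil2(\log z)^\gamma\rceil,\qquad\eta=z^{-m},\qquad K=\lceil8m/\kappa\rceil,\qquad\eps=\frac1{100tK^2},\\
s=\lceil7\eps^{-1}\log\log z\rceil,\qquad\sigma=s^t,\qquad L=\lceil2\sigma m\log z\rceil,\qquad n=(2L)^{3\sigma+1}.
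\end{gather*}
We assume that $z$ is large, and $o(1)$ refers to $z\to\infty$. We have $L\leq(\log z)^3$ and $K^2\log n\leq(\log z)^{(2t+2)\gamma+o(1)}=o(\log z)$. Hence
\begin{equation}\label{parameters}
n^{K^2}=z^{o(1)},\qquad s\geq2tK,\qquad e^{\eps s}\geq200t(4L)^2,\qquad(\eta/2)^\sigma\geq e^{-L}.
\end{equation}

At least $z$ of the prime factors of $N$ are at least $z$. Let $\cP$ consist of $n$ of these, and let $\Omega_p$ be the integers modulo the exact power of $p$ dividing $N$. Since $\exp(-(\log w)^{1+\gamma})\geq\eta$, it suffices to derive a contradiction from the assumption that
\begin{equation}\label{assumption}
A\subseteq\Omega^t\text{ is free and has density at least }\eta.
\end{equation}
We keep this assumption in Sections \ref{sec:control} and \ref{sec:increment}.

Given $R\subseteq\cP$, we look for progressions with $y\in\Omega_R$. In Section \ref{sec:control} we construct an exceptional set $\cE_R$ of measure at most $\eta^3$. At a base point outside $\cE_R$, at most $K^2$ primes have a significant effect on the count. It follows that a typical point of $A$ must lie in $\cE_R$ if each of its $R$-lines carries a flat density function supported in $A$.

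It is hard to make all $t$ lines through a point flat at once, because conditioning on a residue to improve one line can damage the others. Grid counts avoid this difficulty, as they never decrease when $R$ shrinks. In Section \ref{sec:increment} we shrink $R$ at random until the count grows slowly, and at that moment the lines of a typical grid in $A$ are flat. Most points of such a grid are therefore exceptional. By giving exceptional points a small weight, we show that this forces the unweighted count to have grown by a factor $\eta^{-1/2}$.

A typical grid in $A$ may be strongly correlated with $R$. Before each round we therefore keep only a $1/L$ fraction of $R$, which removes nearly all of the correlation by Lemma \ref{thin}. After $3\sigma$ rounds the count exceeds $1$, which is impossible.

\section{Controlling counting operators by few primes}\label{sec:control}

We use the following case of the multilinear Weyl inequality \cite[Section 6]{KMPWW}.

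\begin{theorem}[Kosz, Mirek, Peluse, Wan and Wright]\label{weyl}
There is $c>0$ such that the following holds for all $X\geq1$, $0<\beta\leq1$, $j\in[t]$ and $F_1,\dots,F_t\in\ell^2(\ZZ^t)$. Suppose that the Fourier transform of $F_j$ in the $j$th variable vanishes within distance $\beta^{-1}X^{-d_j}$ of every rational with denominator at most $\beta^{-1}$. Then
$$\Big\|\EE_{y\in[X]}\prod_{i=1}^tF_i(\x+P_i(y)\be_i)\Big\|_{\ell^2(\ZZ^t)}\leq c^{-1}(\beta^c+X^{-c})\prod_{i=1}^t\|F_i\|_{\ell^{2t}(\ZZ^t)}.$$
\end{theorem}

\begin{lemma}\label{smoothing}
There are $C_0\geq1\geq c_0>0$ such that the following holds for all $q,Q\geq2$ and $f_1,\dots,f_t:\ZZ_q^t\to\CC$. Suppose that, for some $j$, the Fourier expansion of $f_j$ in the $j$th variable involves only characters of order at least $Q$. Then
$$\Big\|\EE_{y\in\ZZ_q}\prod_{i=1}^tf_i(\x+P_i(y)\be_i)\Big\|_2\leq C_0Q^{-c_0}\prod_{i=1}^t\|f_i\|_{2t}.$$
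\end{lemma}

\begin{proof}
Let $\phi$ be a Schwartz function on $\mathbb R^t$ with $\int|\phi|^{2t}=1$ and with Fourier transform supported in $[-1,1]^t$. Put $F_i(\x)=f_i(\x)\phi(\x/M)$. The frequencies of $F_j$ in the $j$th variable lie within $1/M$ of fractions $a/q$ whose reduced denominator is at least $Q$. So Theorem \ref{weyl} applies with $\beta=2/Q$ once $X$ and $M$ are large. Take $X$ divisible by $q$, divide both sides by $M^{t/2}$, and let first $M$ and then $X$ tend to infinity.
\end{proof}

If a function on $\Omega_R$ has mean zero in the $p$-component for every $p\in S$, then all characters in its Fourier expansion have order at least $\prod_{p\in S}p\geq z^{|S|}$. This is how we shall verify the hypothesis of the lemma.

Fix a nonempty set $R\subseteq\cP$. On each $R$-line choose a flat density function supported in $A$ if there is one, and choose the constant $1$ otherwise. The choices in direction $i$ together define a function $g_i:\Omega^t\to[0,\infty)$. We form $g_i^S$ separately on each $R$-line in direction $i$. For $U\subseteq R$, let
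$$\Lambda^U(\x)=\EE_{y\in\Omega_R}\prod_{i=1}^tg_i^U(\x+P_i(y)\be_i).$$

\begin{proposition}\label{few}
There is a set $\cE_R\subseteq\Omega^t$ of measure at most $\eta^3$ with the following property. For each $\x\notin\cE_R$ there is $U\subseteq R$ with $|U|\leq K^2$ and $|\Lambda^R(\x)-\Lambda^U(\x)|\leq2^{-t-3}$.
\end{proposition}

\begin{proof}
We use the Hoeffding decomposition
$$g_{i,S}=\sum_{T\subseteq S}(-1)^{|S\setminus T|}g_i^T,\qquad g_i^U=\sum_{S\subseteq U}g_{i,S}.$$
The function $g_{i,S}$ does not depend on the $p$-component of $x_i$ when $p\in R\setminus S$, and it has mean zero in that component when $p\in S$. Flatness gives $\|g_{i,S}\|_s\leq3^{|S|}$. For a tuple $\bS=(S_1,\dots,S_t)$ of subsets of $R$, put $\supp\bS=\bigcup_iS_i$ and
$$\Lambda_\bS(\x)=\EE_{y\in\Omega_R}\prod_{i=1}^tg_{i,S_i}(\x+P_i(y)\be_i).$$
Then $\Lambda^U=\sum_{\supp\bS\subseteq U}\Lambda_\bS$.

There are at most $(2^tn)^r$ tuples whose support has size $r$, and each of them has $|S_i|\geq r/t$ for some $i$. Applying Lemma \ref{smoothing} on the cosets of $\Omega_R^t$, followed by H\"older's inequality, we get
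$$\sum_{|\supp\bS|>K}\|\Lambda_\bS\|_1\leq C_0\sum_{r>K}(6^tnz^{-\kappa})^r\ll z^{-\kappa K/2}\leq\eta^4.$$
Hence, outside a set of measure $O(\eta^4)$,
\begin{equation}\label{high}
\sum_{|\supp\bS|>K}|\Lambda_\bS(\x)|\leq2^{-t-4}.
\end{equation}

Let $M$ be the number of tuples with $|\supp\bS|\leq K$, and put $\tau=2^{-t-4}/M$. By \eqref{parameters}, $M=z^{o(1)}$. Call such a tuple \emph{heavy at $\x$} if $|\Lambda_\bS(\x)|\geq\tau$, and let $U(\x)$ be the union of the supports of the heavy tuples. The tuples with $|\supp\bS|\leq K$ that are not heavy contribute at most $2^{-t-4}$ in total. So \eqref{high} gives the required approximation with $U=U(\x)$. It remains to show that $|U(\x)|\leq K^2$ outside a set of measure $O(\eta^4)$.

Suppose that $|U(\x)|>K^2$. A minimal family of heavy tuples whose supports cover $U(\x)$ has more than $K$ members. By minimality, there are heavy tuples $\bS^1,\dots,\bS^K$ and a set $T=\{p_1,\dots,p_K\}$ of distinct primes such that
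\begin{equation}\label{private}
T\cap\supp\bS^j=\{p_j\}\qquad(j\in[K]).
\end{equation}
We claim that any tuples with supports of size at most $K$ that satisfy \eqref{private} obey
\begin{equation}\label{product}
\Big\|\prod_{j=1}^K\Lambda_{\bS^j}\Big\|_1\leq C_0z^{-\kappa K}3^{tK^2}.
\end{equation}

To prove this, take $b_1,\dots,b_K\in\Omega_{R\setminus T}$ and put
$$F_i(\x)=\prod_{j=1}^Kg_{i,S_i^j}(\x+P_i(b_j)\be_i).$$
Let $y\in\Omega_T$. By \eqref{private}, the $j$th factor of $F_i(\x+P_i(y)\be_i)$ depends on $y$ only through its $p_j$-component. Therefore
$$\prod_{j=1}^K\Lambda_{\bS^j}(\x)=\EE_{b_1,\dots,b_K}\ \EE_{y\in\Omega_T}\prod_{i=1}^tF_i(\x+P_i(y)\be_i).$$
There is an $i$ such that $p_j\in S_i^j$ for at least $K/t$ indices $j$. For each such $j$, only the $j$th factor of $F_i$ can depend on the $p_j$-component of $x_i$, and it has mean zero in that component. So Lemma \ref{smoothing} applies on each coset of $\Omega_T^t$ with $Q=z^{K/t}$. Since $s\geq2tK$, H\"older's inequality gives $\|F_l\|_{2t}\leq3^{K^2}$ for every $l$. Averaging over the cosets and over the $b_j$ proves \eqref{product}.

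By Markov's inequality and a union bound over $\bS^1,\dots,\bS^K$, the set where $|U(\x)|>K^2$ has measure at most
$$C_0\big(M\tau^{-1}3^{tK}z^{-\kappa}\big)^K\ll z^{-\kappa K/2}\leq\eta^4.\qedhere$$
\end{proof}

Let $g$ be a flat density function on a coset of $\Omega_R$, and let $i\in[t]$. We call a point $u$ of the coset \emph{$i$-typical for $g$} if
\begin{enumerate}
\item[(a)] $\PP_{y\in\Omega_R}\big(g^U(u+P_i(y))<1/2\big)\leq1/(2t)$ for every $U\subseteq R$ with $|U|\leq K^2$, and
\item[(b)] $\big(\EE_{y\in\Omega_R}g(u+P_i(y))^{2t}\big)^{1/(2t)}\leq100t\cdot4^{|R|}$.
\end{enumerate}

\begin{lemma}\label{typical}
Let $g$ and $B$ be flat density functions on the same coset of $\Omega_R$. A point drawn according to $B$ is $i$-typical for $g$ with probability at least $1-1/(50t)$.
\end{lemma}

\begin{proof}
Let $|U|\leq K^2$. Flatness gives $\|g^U-1\|_2^2\leq e^{1/(50t)}-1\leq1/(25t)$. So the set $H=\{g^U<1/2\}$ has measure at most $1/(4t)$. The function
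$$\varphi(u)=\EE_y1_H(u+P_i(y))-\EE1_H$$
depends only on the components in $U$. Lemma \ref{smoothing}, with all other functions equal to $1$, gives $\|\varphi\|_2\leq C_0z^{-c_0}$. Hence (a) fails for this $U$ with probability at most
$$4t\,\EE B|\varphi|\leq4t\|B^U\|_2\|\varphi\|_2\ll z^{-c_0}.$$
There are $z^{o(1)}$ choices of $U$, so (a) fails with probability $o(1)$.

Let $\psi(u)$ be the left side of (b). Then $\EE B\psi\leq\|B\|_2\|g\|_{2t}\leq4^{|R|}$, so (b) fails with probability at most $1/(100t)$.
\end{proof}

\begin{corollary}\label{exceptional}
Let $\x\in A$. Suppose that for each $i$ the restriction of $g_i$ to the $R$-line through $\x$ in direction $i$ is supported in $A$, and that $x_i$ is $i$-typical for it. Then $\x\in\cE_R$.
\end{corollary}

\begin{proof}
Suppose not, and take $U$ from Proposition \ref{few}. By (a), for at least half of all $y$ every factor in the definition of $\Lambda^U(\x)$ is at least $1/2$. Thus $\Lambda^U(\x)\geq2^{-t-1}$, and so $\Lambda^R(\x)\geq2^{-t-2}$.

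The degenerate elements of $\Omega_R$ have measure $O((d_t/z)^{|R|})$. By (b) and H\"older's inequality, they contribute $O\big((4^t\sqrt{d_t/z})^{|R|}\big)=o(1)$ to $\Lambda^R(\x)$. Hence some nondegenerate $y\in\Omega_R$ has $\x+P_i(y)\be_i\in A$ for all $i$. Extend $y$ to an element of $\Omega$ by using the common root of the $P_i$ at the primes outside $R$. This contradicts \eqref{assumption}.
\end{proof}

For the empty set we put $\cE_\emptyset=\Omega^t$.

\section{Raising the grid count}\label{sec:increment}

Put $J=2L$ and $\rho=1/(4L)$. For $0\leq r<3\sigma$ and $0\leq j\leq J$, let
$$\theta_{r,j}=(2L)^{-r}L^{-1}(1-\rho)^j.$$
Then $\theta_{r,j}\geq(2L)^{-r-1}$. In particular, a $\theta_{r,j}$-random subset $R$ of $\cP$ is empty with probability at most $e^{-2L}\leq\eta^3$. Let $\pi_{r,j}(\x)$ be the probability that $\x\in\cE_R$ for such an $R$, so that $\EE_\x\pi_{r,j}(\x)\leq2\eta^3$. Define
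$$A'=\Big\{\x\in A:\ \sum_{r,j}\pi_{r,j}(\x)\leq\eta\Big\}.$$
By Markov's inequality, $A'$ has density at least $\eta-6\sigma(J+1)\eta^2\geq\eta/2$.

Let $F(\theta)$ be the mean of $Z_R(1_{A'})$ over a $\theta$-random subset $R$ of $\cP$. By Lemma \ref{monotone} and \eqref{parameters}, $F$ is nonincreasing and
\begin{equation}\label{range}
e^{-L}\leq(\eta/2)^\sigma\leq F(\theta)\leq1.
\end{equation}
This section is devoted to the following estimate.

\begin{proposition}\label{increment}
If $0\leq r<3\sigma$ and $\theta=(2L)^{-r}$, then $F(\theta/(2L))\geq\eta^{-1/2}F(\theta)$.
\end{proposition}

Fix $r$. Let $R_0=R\cap W$, where $R$ and $W$ are independent subsets of $\cP$ that are $\theta$-random and $(1/L)$-random respectively. Obtain $R_{j+1}$ from $R_j$ by deleting each element independently with probability $\rho$. Thus $R_j$ is $\theta_{r,j}$-random.

We measure the risk that a point will become exceptional by
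$$\beta_j(\x,S)=\eta+\sum_{l=j}^J\PP(\x\in\cE_{R_l}\mid R_j=S).$$
We always have $\beta_j\geq\eta$, and $\beta_j(\x,S)\geq1$ when $\x\in\cE_S$. Moreover,
\begin{equation}\label{martingale}
\EE\big(\beta_{j+1}(\x,R_{j+1})\mid R_j\big)\leq\beta_j(\x,R_j),\qquad\EE\beta_0(\x,R_0)\leq2\eta\qquad(\x\in A').
\end{equation}
The weighted counts that we shall follow are
$$\Psi_j=\EE Z_{R_j}(f_j),\qquad\text{where }f_j(\x)=1_{A'}(\x)\beta_j(\x,R_j)^{-1/\sigma}.$$
Clearly $\Psi_j\leq1/\eta$.

\begin{lemma}\label{start}
We have $\Psi_0\geq F(\theta)/(2e\eta)$.
\end{lemma}

\begin{proof}
Take the joint law of $R$ and a random $R$-grid, and condition it on all grid points lying in $A'$. Call the result $\mathbf Q$, and keep $W$ independent of it. Lemma \ref{monotone} and Jensen's inequality give
$$\Psi_0\geq\EE Z_R(f_0)\geq F(\theta)\exp\Big(-\frac1\sigma\sum_\alpha\EE_{\mathbf Q,W}\log\beta_0(\x_\alpha,R\cap W)\Big).$$

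Before the conditioning, $\x_\alpha$ is uniform and independent of $R$. By \eqref{range}, we have conditioned on an event of probability at least $e^{-L}$. By the chain rule, the $\mathbf Q$-law of $R$ given $\x_\alpha$ therefore has relative entropy at most $L$ with respect to the $\theta$-random law, on average over $\x_\alpha$. We apply Lemma \ref{thin} with $\lambda=1/L$ for each value of $\x_\alpha\in A'$ and use \eqref{martingale}. This gives
$$\EE_{\mathbf Q,W}\log\beta_0(\x_\alpha,R\cap W)\leq1+\log(2\eta)$$
for every $\alpha$, and the lemma follows.
\end{proof}

Let $\mathbf Q_j$ be the joint law of $R_j$ and a random $R_j$-grid, reweighted by $\Psi_j^{-1}\prod_\alpha f_j(\x_\alpha)$. Fix a direction $i$. Form $h_\Gamma$ from $f_j$ as in \eqref{direction}, and let $h$ be its restriction to $C_i$. Under $\mathbf Q_j$, the triple $(R_j,\Gamma,C_i)$ carries the weight $(\EE h)^s/\Psi_j$. Given this triple, the coordinates $x_{i,1},\dots,x_{i,s}$ are independent, each with density function
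$$B_i=h/\EE h.$$

\begin{lemma}\label{step}
For $0\leq j<J$ and $i\in[t]$, we have
$$\Psi_{j+1}\geq\Psi_j\max\big\{1,\ 200t\,\mathbf Q_j(B_i\text{ is not flat})\big\}.$$
\end{lemma}

\begin{proof}
Let $h'$ be formed from $f_{j+1}$ in the same way as $h$ is formed from $f_j$. By Lemma \ref{monotone}, $Z_{R_{j+1}}(f_{j+1})$ is at least the count that uses $R_{j+1}$ in direction $i$ and $R_j$ in the other directions. Let $U\subseteq R_j$ be any set determined by $(R_j,\Gamma,C_i)$. Then
\begin{equation}\label{mixed}
\Psi_{j+1}\geq\EE\big\|(h')^{R_j\setminus R_{j+1}}\big\|_s^s\geq\EE\,1_{U\cap R_{j+1}=\emptyset}\,\|(h')^U\|_s^s.
\end{equation}

Condition on $(R_j,\Gamma,C_i)$. The event $U\cap R_{j+1}=\emptyset$ has probability $\rho^{|U|}$. Write $\mathbb E'$ for the expectation given this event as well. By \eqref{martingale}, $\mathbb E'\beta_{j+1}(\x,R_{j+1})\leq\rho^{-|U|}\beta_j(\x,R_j)$ for every $\x\in A'$. For any $\sigma$ points $\x_\alpha\in A'$, the inequalities of Jensen and H\"older now give
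$$\mathbb E'\prod_\alpha f_{j+1}(\x_\alpha)\geq\prod_\alpha\big(\mathbb E'\beta_{j+1}(\x_\alpha,R_{j+1})\big)^{-1/\sigma}\geq\rho^{|U|}\prod_\alpha f_j(\x_\alpha).$$
The quantity $\|(h')^U\|_s^s$ is an average of products of $\sigma$ values of $f_{j+1}$, taken over a distribution of points that does not depend on $R_{j+1}$. Hence $\mathbb E'\|(h')^U\|_s^s\geq\rho^{|U|}\|h^U\|_s^s$. Inserting this in \eqref{mixed}, we obtain
$$\Psi_{j+1}\geq\EE\rho^{2|U|}\|h^U\|_s^s=\Psi_j\,\EE_{\mathbf Q_j}\rho^{2|U|}\|B_i^U\|_s^s.$$

If $B_i$ is flat, take $U=\emptyset$, so that the last integrand equals $1$. Otherwise take a set $U$ for which flatness fails. It is nonempty, so the integrand is at least $(\rho^2e^{\eps s})^{|U|}\geq200t$ by \eqref{parameters}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{increment}]
By Lemma \ref{start} and \eqref{range}, we have $\Psi_J/\Psi_0\leq2e^{L+1}\leq2^J$. So $\Psi_{j+1}\leq2\Psi_j$ for some $j<J$. For this $j$, Lemma \ref{step} shows that each $B_i$ is flat with $\mathbf Q_j$-probability at least $1-1/(100t)$.

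Fix $\alpha\in[s]^t$. If $R_j$ is empty, then $\x_\alpha\in\cE_{R_j}$ by definition. Suppose that $R_j$ is nonempty and that $B_i$ is flat. The $R_j$-line through $\x_\alpha$ in direction $i$ is determined by $(R_j,\Gamma,C_i)$. Viewed on this line, $B_i$ is supported in $A$, because the restriction of $f_j$ to the line is one of the factors of $h$. So the function $g_i$ chosen on this line in Section \ref{sec:control} is supported in $A$ too. By Lemma \ref{typical}, the coordinate $x_{i,\alpha_i}$ is $i$-typical for it with conditional probability at least $1-1/(50t)$. Corollary \ref{exceptional} now gives
$$\mathbf Q_j(\x_\alpha\notin\cE_{R_j})\leq t\Big(\frac1{100t}+\frac1{50t}\Big)<\frac1{10}.$$

It follows that, with $\mathbf Q_j$-probability at least $1/2$, at most $\sigma/5$ grid points lie outside $\cE_{R_j}$. For such a grid, $\prod_\alpha f_j(\x_\alpha)\leq\eta^{-1/5}\prod_\alpha1_{A'}(\x_\alpha)$. Therefore $\Psi_j/2\leq\eta^{-1/5}F(\theta_{r,j})$. Since $\Psi_j\geq\Psi_0$ by Lemma \ref{step}, we conclude from Lemma \ref{start} that
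$$F(\theta/(2L))\geq F(\theta_{r,j})\geq\frac{\eta^{-4/5}}{4e}F(\theta)\geq\eta^{-1/2}F(\theta).\qedhere$$
\end{proof}

\section{Bounding the density from above}

\begin{proof}[Proof of Theorem \ref{many}]
Assume \eqref{assumption}. Applying Proposition \ref{increment} for $r=0,\dots,3\sigma-1$ and using \eqref{range}, we get
$$1\geq F\big((2L)^{-3\sigma}\big)\geq\eta^{-3\sigma/2}(\eta/2)^\sigma>1.$$
This contradiction proves the theorem.
\end{proof}

The parameters of Section \ref{sec:outline} play no further role.

\begin{proof}[Proof of Proposition \ref{one}]
As in Section \ref{sec:outline}, we may assume that $A\subseteq\ZZ_q^t$ is free. Put $f=1_A$, and let $E_{i,j}f$ be the average of $f$ over cosets of $p^{d_ij}\ZZ_q\be_i$. For each $j$, at least three quarters of the points of $A$ satisfy
\begin{equation}\label{popular}
E_{i,j}f(\x)\geq\delta/(4t)\qquad\text{for all }i\in[t].
\end{equation}
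By Lemma \ref{smoothing} with $Q=p$,
$$\EE_{\x,y}f(\x)\prod_if(\x+P_i(y)\be_i)=\EE_\x f(\x)\prod_iE_{i,0}f(\x)+O(p^{-c_0}).$$
The left side is $O(1/p)$ because $A$ is free, and the main term is $\gg\delta^{t+1}$ by \eqref{popular}. This proves the first claim.

Now let $P_i(y)=y^{d_i}$, and put $k=\log(2/\delta)$. We have just shown that $\log p\ll k$. So we may choose $\ell\geq1$ such that $p^\ell=e^{O(k)}$ and $p^{-c_0\ell}$ is at most a sufficiently small constant times $\delta^{t+1}$. For $\x\in A$, consider the density functions
$$g_{i,\x}(u)=\frac{E_{i,j+\ell}f(\x+p^{d_ij}u\be_i)}{E_{i,j}f(\x)}\qquad(u\in\ZZ_q).$$
The numbers $a_j=\sum_i\EE_{\x\in A}\log E_{i,j}f(\x)$ lie in $[t\log\delta,0]$, and
$$a_{j+\ell}-a_j=\EE_{\x\in A}\sum_i\EE_ug_{i,\x}(u)\log g_{i,\x}(u)\geq0.$$
Given a small constant $\eps_0>0$, there is thus some $j=O(k\ell)$ for which this difference is at most $\eps_0$. The function $g\log g-g+1$ is nonnegative, and it exceeds $1/10$ for $g<1/2$. Hence, for at least half of the points $\x\in A$, all the sets $\{g_{i,\x}<1/2\}$ have measure at most $20\eps_0$.

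For any $H\subseteq\ZZ_q$ we have $\PP_y(y^{d_i}\in H)\leq1/(4t)+O(|H|/q)$. To see this, lift $y$ to a uniform $p$-adic integer of valuation $v$. The event $p^v\geq4t$ has probability at most $1/(4t)$. Each remaining value of $v$ contributes $O(|H|/q)$, because $y\mapsto y^{d_i}$ is at most $2d_i$-to-one on the units modulo any power of $p$. Taking $\eps_0$ small and using \eqref{popular}, we obtain
$$\EE_{\x,y}f(\x)\prod_iE_{i,j+\ell}f\big(\x+(p^jy)^{d_i}\be_i\big)\gg\delta^{t+1}.$$

Replace $\x$ by $\x+\sum_ip^{d_ij}u_i\be_i$ and average over $\mathbf u\in\ZZ_q^t$. As a function of $u_i$, the difference $f-E_{i,j+\ell}f$ has mean zero on the cosets of $p^{d_i\ell}\ZZ_q$. So it involves only characters of order greater than $p^\ell$. By Lemma \ref{smoothing}, we may replace each $E_{i,j+\ell}f$ by $f$ at a cost of $O(p^{-c_0\ell})$, and the lower bound persists.

A fixed nonzero polynomial of degree at most $d_t$ has $O(q^{1-1/d_t})$ roots modulo $q$. Hence $p^jy$ is degenerate with probability $O(p^jq^{-1/d_t})$. Since $A$ is free, we get $\delta^{t+1}\ll p^jq^{-1/d_t}$. As $p^j=e^{O(k^2)}$, this gives $\log q\ll k^2$, which is the second claim.
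\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y=\log\log\rad N$, which we may assume to be large. Suppose that $N$ has a prime factor $p\geq\exp(Y^2)$. We pass to the exact power of $p$ dividing $N$, as in Section \ref{sec:outline}, and Proposition \ref{one} bounds the density by $O(\exp(-cY^2))$. Otherwise $N$ has at least $e^Y/Y^2$ distinct prime factors, and Theorem \ref{many} gives the result.

For monomials, put $Y=\log\log N$ instead. If $N$ is exactly divisible by a prime power $q\geq\exp(Y^4)$, then the second part of Proposition \ref{one} bounds the density by $O(\exp(-cY^2))$. Otherwise $N$ has at least $e^Y/Y^4$ distinct prime factors, and Theorem \ref{many} applies again.
\end{proof}

\end{document}
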